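\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{corA}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathcal L_J}
\newcommand{\RR}{\mathcal R}
\newcommand{\zb}{\bar\zeta}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Second order estimates of the Kobayashi metric]{Second order estimates of the Kobayashi metric in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=\{\rho<0\}$ be a domain in an almost complex manifold of any dimension $2n\ge4$. Near a smooth strictly pseudoconvex boundary point we determine the Kobayashi metric of $D$ up to a relative error $O(\rho^2)$. To this order its square is the Levi form of $-\log(-\rho)$ plus an explicit bounded curvature term. No local formula can have a smaller error. The proof rests on a weighted convexity inequality for pseudoholomorphic discs. As an application, the Balogh--Bonk formula for the Kobayashi distance holds, with bounded additive error, in every dimension.
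\end{abstract}
\maketitle

\section*{Introduction}

The Kobayashi metric $K$ of a domain can rarely be computed, and most of its applications use its asymptotics at the boundary. Their precision matters. Bounds up to a constant factor describe the Kobayashi distance up to quasi-isometry, whereas Z.M.~Balogh and M.~Bonk \cite{BB} showed that a relative error with power decay determines it up to an additive constant. One may therefore ask how much of $K$ is determined by the local geometry of the boundary.

For strictly pseudoconvex domains in $\C^n$, the leading term was found by I.~Graham \cite{Gr}. Let $d(p)$ be the distance from $p$ to the boundary. D.~Ma \cite{Ma} obtained a relative error $O(d^{1/2})$. S.~Fu \cite{Fu} obtained $O(d)$, which is the best order known to us; N.~Nikolov and M.~Trybu\l a \cite{NT} extended this to less regular boundaries. In almost complex manifolds, H.~Gaussier and A.~Sukhov \cite{GS} estimated $K$ up to a constant factor. In real dimension four, F.~Bertrand \cite{Be} proved that for some $s>0$
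\begin{equation}\label{eq:old}
K_{(D,J)}(p,v)=e^{O(d(p)^s)}\left(\frac{|v_n|^2}{4d(p)^2}+\frac{\LL\rho(\pi(p),v_t)}{2d(p)}\right)^{\frac12},
\end{equation}
where $\LL$ is the Levi form and $v=v_n+v_t$ is the splitting into normal and complex tangent parts at the nearest boundary point $\pi(p)$. His proof rescales $J$ to the standard structure. In higher dimensions the rescaled limit need not be integrable \cite{GS2}.

We remove the restriction on the dimension and carry the expansion to the order at which it stops being local. The leading term is
$$G_\rho(p,v):=\LL\bigl(-\log(-\rho)\bigr)(p,v)=\frac{|\partial_J\rho(p)(v)|^2}{\rho(p)^2}+\frac{\LL\rho(p,v)}{|\rho(p)|}.$$

\begin{thA}
Let $D$ be a domain in an almost complex manifold $(M,J)$ of dimension $2n\geq4$. Assume that near $p_0\in\partial D$ the boundary is smooth and strictly $J$-pseudoconvex, with local defining function $\rho$. There are a neighborhood $U$ of $p_0$, a constant $C$, and a smooth function $\Theta_\rho$ on the nonzero tangent vectors over $U$, with $\Theta_\rho(p,cv)=|c|^2\Theta_\rho(p,v)$ for $c\in\C^*$, such that:
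\begin{enumerate}
\item At every $(p,v)$ with $p\in D\cap U$ and $v\ne0$,
\begin{equation}\label{eq:main}
e^{-C\rho^2}\left(G_\rho+\Theta_\rho\right)^{\frac12}\le K_{(D,J)}\le e^{C\rho^2}\left(G_\rho+\Theta_\rho\right)^{\frac12}.
\end{equation}
\item $\Theta_\rho(p,\cdot)$ is computed from finite jets of $\rho$ and $J$ at $p$ by \eqref{eq:gauge} and \eqref{eq:theta}. For $q\in\partial D\cap U$ and $0\ne v\in T^J_q\partial D$,
$$\Theta_\rho(q,v)=-\tfrac18\,\kappa_\rho(q,v)\,\LL\rho(q,v),$$
where $\kappa_\rho$ is the holomorphic curvature of the Levi form (Definition~\ref{def:curv}).
\end{enumerate}
\end{thA}

Nothing is assumed about $D$ away from $p_0$. The error in \eqref{eq:main} is optimal, since the metrics of two domains that coincide near $p_0$ can differ by a factor $1+c\rho^2$ (Example~\ref{ex:1}). To our knowledge, Theorem A is new also for domains in $\C^n$.

\begin{corA}
Under the hypotheses of Theorem A, the following hold near $p_0$.
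\begin{enumerate}
\item $K_{(D,J)}^2-G_\rho=O(|v|^2)$. This difference tends to $-\frac18\kappa_\rho(q,v_0)\LL\rho(q,v_0)$ when $(p,v)\to(q,v_0)$, where $0\neq v_0\in T^J_q\partial D$.
\item Estimate \eqref{eq:old} holds in every dimension with $s=1/2$.
\item In dimension four, \eqref{eq:main} holds with a smooth Hermitian form in place of $\Theta_\rho$.
\end{enumerate}
\end{corA}

The exponent in (2) is the best possible, and (3) fails in higher dimensions (Examples~\ref{ex:2} and~\ref{ex:3}).

For the global consequence, let $\hat d$ be the minimum of $1$ and the Carnot--Carath\'eodory distance of $\partial D$. Put $h=d^{1/2}$ and
$$g(p,q):=2\log\frac{\hat d(\pi(p),\pi(q))+\max\{h(p),h(q)\}}{\sqrt{h(p)h(q)}}.$$

\begin{thB}
Let $D$ be a smooth, relatively compact, strictly $J$-pseudoconvex domain in an almost complex manifold of dimension $2n\ge4$. Then its Kobayashi pseudodistance satisfies $|d_{(D,J)}-g|\le C$ on $D\times D$. In particular $d_{(D,J)}$ is Gromov hyperbolic.
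\end{thB}

This formula is due to \cite{BB} in $\C^n$ and to \cite{Be} in dimension four. In higher dimensions, Gromov hyperbolicity was proved through quasi-isometries by L.~Blanc-Centi \cite{Bl} and by F.~Bertrand and H.~Gaussier \cite{BG}; the latter assume only that $\partial D$ is connected and that $D$ contains no Brody curve. The main new point in Theorem B is that the error is additive.

Section 1 fixes notation. Section 2 derives Theorem B from Theorem A. Section 3 contains the proofs of Theorem A and of the Corollary, followed by the examples.

\section{Preliminaries}

Smooth means $\mathcal C^\infty$, and all almost complex structures are smooth. We write $\Delta_r\subset\C$ and $\B_r\subset\C^n$ for the disc and the ball of radius $r$ about $0$, and $\Delta=\Delta_1$. The symbol $\oint$ denotes the mean value over $\partial\Delta$, and $a\lesssim b$ means $a=O(b)$. A polynomial has \emph{bidegree} $(j,k)$ if it is homogeneous of degree $j$ in $z$ and $k$ in $\bar z$.

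\subsection{Almost complex manifolds and pseudoholomorphic discs}
A \emph{$J$-holomorphic disc} is a map $u:\Delta\to M$ with $du\circ J_{st}=J\circ du$. Such maps are smooth. Near the origin of coordinates in which $J(0)=J_{st}$, the equation reads
\begin{equation}\label{eq:hol}
u_{\zb}=A(u)\overline{u_\zeta},
\end{equation}
where $A$ is a smooth complex matrix function with $A(0)=0$ (see \cite{DS,IR}). By the chain rule, a change $z'=F(z)$ replaces $A$ by
\begin{equation}\label{eq:change}
A'(z')=(F_zA+F_{\bar z})\bigl(\overline{F_z}+\overline{F_{\bar z}}A\bigr)^{-1}.
\end{equation}
Differentiating \eqref{eq:hol} gives $u_{\zeta\zb}=\Gamma(u,u_\zeta)$, where $\Gamma=\Gamma(z,\xi)$ is the solution of
\begin{equation}\label{eq:Gamma}
\Gamma-A\overline\Gamma=\sum_j\bigl(\xi_jA_{z_j}+(\bar A\xi)_jA_{\bar z_j}\bigr)\bar\xi .
\end{equation}
It is smooth in $z$ and quadratic in $\xi$, and $\Gamma(z,c\xi)=|c|^2\Gamma(z,\xi)$ for $c\in\C$.

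Suppose that $A(z)\bar z=O(|z|^4)$. Comparing bidegrees, we find
\begin{equation}\label{eq:skew}
A(z)\bar\xi=\sum N_{jk}\bar z_j\bar\xi_k+\sum N_{ljk}z_l\bar z_j\bar\xi_k+\sum N'_{ljk}\bar z_l\bar z_j\bar\xi_k+O(|z|^3|\xi|),
\end{equation}
where the vectors $N_{jk}$ and $N_{ljk}$ are skew-symmetric in $j,k$. In particular $\Gamma(0,\cdot)=0$.

\subsection{Levi geometry}
For a real function $\rho$ put $d^c_J\rho=-d\rho\circ J$ and
$$\partial_J\rho=\tfrac12(d\rho+id^c_J\rho),\qquad \LL\rho(p,v)=\tfrac14dd^c_J\rho(v,Jv).$$
If $u$ is $J$-holomorphic, $u(0)=p$ and $d_0u(\partial/\partial x)=v$, then $\partial_J\rho(v)=(\rho\circ u)_\zeta(0)$ and $\LL\rho(p,v)=(\rho\circ u)_{\zeta\zb}(0)$; see \cite{IR}. So under \eqref{eq:skew}, $\LL\rho(0,\cdot)$ is the Taylor term of $\rho$ of bidegree $(1,1)$.

A continuous function is \emph{$J$-plurisubharmonic} if it is subharmonic along all $J$-holomorphic discs. A smooth function is \emph{strictly} $J$-plurisubharmonic if its Levi form is positive definite. The boundary of $D=\{\rho<0\}$, on which $d\rho\neq0$, is \emph{strictly $J$-pseudoconvex} if $\LL\rho$ is positive definite on $T^J\partial D=T\partial D\cap JT\partial D$. Then $T^J\partial D$ is a contact structure, and $\rho+C\rho^2$ is strictly $J$-plurisubharmonic near a given compact part of $\partial D$ for large $C$. Note that
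\begin{equation}\label{eq:Gmu}
G_{e^\mu\rho}=G_\rho-\LL\mu .
\end{equation}
In \eqref{eq:old} we use a $J$-invariant Riemannian metric and normalize $|d\rho|=2$ on $\partial D$, as in the coordinates of \cite{Be}. The vector $v$ is moved to $\pi(p)$ by parallel transport and split orthogonally there.

The next definition is modelled on H.~Wu's description of holomorphic sectional curvature \cite{Wu}.

\begin{defi}\label{def:curv}
Let $0\ne v\in T^J_q\partial D$. A germ of $J$-holomorphic disc $\gamma$ is \emph{admissible} if $\gamma(0)=q$, $d_0\gamma(\partial/\partial x)=v$ and $(\rho\circ\gamma)_{\zeta\zeta}(0)=0$. We let $\kappa_\rho(q,v)$ be the supremum, over admissible $\gamma$, of the Gaussian curvature at $0$ of the metric $(\rho\circ\gamma)_{\zeta\zb}|d\zeta|^2$.
\end{defi}

\subsection{The Kobayashi pseudometric}
By definition, $K_{(D,J)}(p,v)$ is the infimum of the numbers $1/\lambda>0$ for which there is a $J$-holomorphic disc $u:\Delta\to D$ with $u(0)=p$ and $d_0u(\partial/\partial x)=\lambda v$. By rescaling, it suffices to consider discs defined near $\overline\Delta$. The function $K_{(D,J)}$ is finite \cite{NW} and upper semicontinuous, and $d_{(D,J)}$ is the infimum of the $K_{(D,J)}$-lengths of piecewise $\mathcal C^1$ paths \cite{Kr}.

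We shall reparametrize discs by the following elementary lemma.

\begin{lem}\label{lem:rouche}
Let $H\ge0$ be harmonic on $\Delta$. There is a holomorphic map $\Phi:\Delta\to\Delta$ with $\Phi(0)=0$ and $\Phi'(0)=e^{-H(0)}$, such that every $\zeta\in\Phi(\Delta)$ with $|\zeta|\ge1/2$ satisfies $H(\zeta)<2(1-|\zeta|)$.
\end{lem}

\begin{proof}
Let $F=\zeta e^{H+iH^*}$, where $H^*$ is the conjugate function vanishing at $0$. Since $|F|\ge|\zeta|$, Rouch\'e's theorem shows that $F$ takes each value of $\Delta$ exactly once. Let $\Phi$ be the inverse map. On its image, $H<\log(1/|\zeta|)$.
\end{proof}

\section{Gromov hyperbolicity}

\subsection{Gromov hyperbolic spaces}
A pseudodistance $\varrho$ is \emph{Gromov hyperbolic} if there is a constant $C$ such that, for any four points $p_i$, the numbers $\varrho_{ij}=\varrho(p_i,p_j)$ satisfy
$$\varrho_{12}+\varrho_{34}\le\max(\varrho_{13}+\varrho_{24},\ \varrho_{14}+\varrho_{23})+C.$$
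As observed in \cite{BB}, the function $g$ has this property. Indeed, the numerators $r_{ij}$ in the definition of $g(p_i,p_j)$ obey the triangle inequality. If, say, $r_{13}$ is the least of $r_{13},r_{14},r_{23},r_{24}$, then $r_{12}r_{34}\le4r_{23}r_{14}$. Hence it remains to bound $d_{(D,J)}-g$.

\subsection{Gromov hyperbolicity of strictly pseudoconvex domains}
Choose $\rho$ strictly $J$-plurisubharmonic near $\partial D$, and let $\alpha=d^c_J\rho|_{T\partial D}$. The Carnot--Carath\'eodory distance is the infimum of the Levi lengths of paths tangent to $\ker\alpha$. It is infinite between different components of $\partial D$. The ball-box theorem \cite{NSW} gives, uniformly for nearby points in the charts of a finite atlas of $\partial D$,
\begin{equation}\label{eq:box}
\hat d(x,x')\lesssim|x'-x|+|\alpha_x(x'-x)|^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem B]
We adapt the argument of \cite{BB}. Near $\partial D$ take a vector field $X$ with $d\rho(X)=-1$ and $d^c_J\rho(X)=0$. On a thin collar $N=\{-h_0^2\le\rho<0\}$, with $h_0<1$, redefine $h=|\rho|^{1/2}$ and let $\pi$ be the projection along $X$. Off $N$, put $h=h_0$ and let $\pi$ be arbitrary. This changes $h$ by a bounded factor. By \eqref{eq:box} it moves $\pi$ by $O(h)$ for $\hat d$. So $g$ changes by a bounded amount.

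Consider a path $c$ in $N$ with projection $x=\pi\circ c$. Then $d\rho(\dot c)=-2h\dot h$ and $d^c_J\rho(\dot c)=\alpha(\dot x)+O(h^2|\dot x|)$. Theorem A gives $K_{(D,J)}=(1+O(h^2))G_\rho^{1/2}$ on $N$. Hence $K=K_{(D,J)}(c,\dot c)$ satisfies
\begin{equation}\label{eq:collar}
K\ge(1-Ch^2)\frac{|\dot h|}h,\qquad K\gtrsim\frac{|\dot x|}h+\frac{|\alpha(\dot x)|}{h^2}.
\end{equation}
Moreover $K\le(1+Ch^2)|\dot h|/h$ if $\dot x=0$, and $K\lesssim|\dot x|/h$ if $\dot h=\alpha(\dot x)=0$.

For the upper bound, let $H$ be the minimum of $h_0$ and the numerator in $g(p,q)$. Move $p$ and $q$ along $X$ to height $H$, if they are not already there. This costs at most $\log(H^2/(h(p)h(q)))+C\le g(p,q)+C$. If $H<h_0$, join the new points at height $H$, above a path tangent to $\ker\alpha$ of length at most $2H$. This has bounded cost. If $H=h_0$, the new points lie in a fixed compact subset of the connected set $D$, so their distance is again bounded.

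For the lower bound, take a path of Kobayashi length $L$ from $p$ to $q$. By \eqref{eq:collar}, the change of $\log h$ between the ends of any subarc is at most its length plus a constant. Cut the path into consecutive pieces of length $1$, the last possibly shorter. On the $j$-th piece,
$$h\lesssim\eta_j:=\min\bigl(h(p)e^j,\ h(q)e^{L-j}\bigr).$$
If $\eta_j$ is below a small fixed constant, this piece stays in $N$, and \eqref{eq:collar} gives $\int|\dot x|\lesssim\eta_j$ and $\int|\alpha(\dot x)|\lesssim\eta_j^2$. The projections $x,x'$ of its ends then satisfy $|x'-x|\lesssim\eta_j$ and $|\alpha_x(x'-x)|\lesssim\eta_j^2$, so $\hat d(x,x')\lesssim\eta_j$. For the other pieces this last bound holds because $\hat d\le1$. Summing two geometric series, we get
$$\hat d(\pi(p),\pi(q))+\max\{h(p),h(q)\}\lesssim\sum_j\eta_j\lesssim\sqrt{h(p)h(q)}\,e^{L/2}.$$
Thus $g(p,q)\le L+C$.
\end{proof}

\section{Sharp estimates of the Kobayashi metric}

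We first choose coordinates in which all complex lines through $p$ are almost $J$-holomorphic. We then localize the metric with a quadratic error, and show that the slices of $D$ by these lines are almost extremal.

Once $\Theta$ is known for one defining function, we define it for the others by
\begin{equation}\label{eq:gauge}
\Theta_{e^\mu\rho}=\Theta_\rho+\LL\mu.
\end{equation}
By \eqref{eq:Gmu}, $G_\rho+\Theta_\rho$ is then independent of $\rho$. So we assume that $\rho$ is strictly $J$-plurisubharmonic near $p_0$. We put $\delta=-\rho(p)$, which is as small as we wish after shrinking $U$. All constants are uniform in $p$ and in the unit vector $v$.

\subsection{Normal coordinates}
The next lemma combines a higher order version of the normalization of $J$ in \cite{DS} with a normalization of $\rho$ in the spirit of \cite{CM}.

\begin{lem}\label{lem:normal}
For $p\in M$ near $p_0$ there are coordinates $z$ centered at $p$ and a real function $\mu$, defined on a ball of fixed radius and depending smoothly on $p$, such that $J(0)=J_{st}$ and:
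\begin{enumerate}
\item $A(z)\bar z=O(|z|^6)$;
\item $\mu$, $d\mu$ and $\LL\mu$ vanish at $0$;
\item the function $\tilde\rho=e^\mu\rho$ has the form
$$\tilde\rho=-\delta+2\re\ell(z)+|z|^2+R_{22}(z)+2\re R_{32}(z)+O(|z|^6),$$
where $\ell=\partial_J\rho(p)$ and $R_{jk}$ has bidegree $(j,k)$.
\end{enumerate}
\end{lem}

\begin{proof}
An affine change in a fixed chart gives $z(p)=0$ and $A(0)=0$. Suppose that $A(z)\bar z=O(|z|^j)$ with $j\ge2$. Its part of degree $j$ is $\sum_{l\ge1}E_l$, with $E_l$ of bidegree $(j-l,l)$. By \eqref{eq:change} and Euler's identity, the change
\begin{equation}\label{eq:euler}
z'=z-\sum_lE_l/l
\end{equation}
achieves $A'(z')\overline{z'}=O(|z'|^{j+1})$. Repeating this gives (1). A complex linear change preserves (1) and makes the $(1,1)$ term of $\rho$ equal to $|z|^2$.

We now remove the terms of bidegrees $(k,0)$ and $(k,1)$, and with them their conjugates, for $k=2,\dots,5$ in turn. Let $f$ and $P$ be holomorphic homogeneous polynomials of degree $k$, with values in $\C$ and $\C^n$. Multiply the current defining function by $e^{2\re f}$ and use $z'=z+P(z)$ as coordinates. The terms of bidegrees $(k,0)$ and $(k,1)$ change by
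$$-\delta f-\ell(P)\qquad\text{and}\qquad f\,\overline{\ell(z)}-\langle P,z\rangle .$$
No term of degree at most $k$ changes, except those of bidegrees $(k,0)$ and $(0,k)$. If both expressions vanish, then $P_j=f\bar\ell_j$ and $(\delta+|\ell|^2)f=0$. Since $d\rho(p_0)\ne0$, this forces $f=0$ and $P=0$. By counting dimensions, a unique pair $(f,P)$ removes both terms.

It remains to restore (1) after each such step. By \eqref{eq:change} and \eqref{eq:skew},
\begin{align*}
A'(z')\overline{z'}&=(I+P_z)A(z)\overline{(I+P_z)^{-1}(z+P)}\\
&=(1-k)\sum N_{jl}\bar z_j\overline{P_l(z)}+O(|z|^{k+2})+O(|z|^6).
\end{align*}
The leading term is antiholomorphic. So the changes \eqref{eq:euler} add to $z'$ an antiholomorphic term of degree $k+1$ and terms of higher degree. In the defining function they affect only the bidegrees $(k+1,0)$ and $(0,k+1)$ and the degrees at least $k+2$. The normalizations already made are thus preserved, and (3) follows.

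Finally, $\mu$ is the real part of a holomorphic quadratic form up to $O(|z|^3)$, which gives (2). Each step is polynomial, with coefficients depending smoothly on finite jets of $J$ and $\rho$ at $p$.
\end{proof}

In these coordinates we define
\begin{equation}\label{eq:theta}
\Theta_\rho(p,v):=\frac{R_{22}(v)}{|v|^2}-\frac{2\re\bigl(R_{32}(v)\overline{\ell(v)}\bigr)}{|v|^4}.
\end{equation}
This function is smooth and has the required homogeneity. We next linearize the equation of discs along a line through $p$.

\begin{lem}\label{lem:lin}
For $|v|=1$ there is an $\R$-linear map $T_v:\C^n\to\C^n$, of bounded norm, with the following property. Let $t,t'\in\C$ and $y,\eta\in\C^n$, with $|t|,|t'|\le\sigma$ and with $\sigma$ and $|y|$ small. If $E\ge|y|+|\eta|$, then
\begin{align*}
A(tv+y)\overline{(t'v+\eta)}&=O\bigl(\sigma^6+(\sigma+|y|)E\bigr),\\
\Gamma(tv+y,t'v+\eta)&=T_v\bigl(\overline{t'}(t\eta-t'y)\bigr)+O\bigl(\sigma^6+\sigma^3E+(\sigma+|y|)E^2\bigr).
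\end{align*}
\end{lem}

\begin{proof}
The smooth function $t\mapsto A(tv)\bar v$ is $O(|t|^5)$, which gives the first estimate. Its derivatives are $O(|t|^4)$, so $\Gamma(tv,t'v)=O(\sigma^6)$ by \eqref{eq:Gamma}.

Let $\Gamma_1$ be the part of $\Gamma$ of degree one in $(z,\bar z)$. By \eqref{eq:Gamma} and \eqref{eq:skew}, it is a linear combination of the polynomials $\bar\xi_l(z_j\xi_k-z_k\xi_j)$ and their conjugates. The factor in parentheses vanishes at $(tv,t'v)$. Its differential there, applied to $(y,\eta)$, is $v_j(t\eta-t'y)_k-v_k(t\eta-t'y)_j$. So the differential of $\Gamma_1$ has the form $T_v(\overline{t'}(t\eta-t'y))$. The differential of $\Gamma-\Gamma_1$ at this point is $O(\sigma^3)$. The second order Taylor remainder of $\Gamma$ is bounded by a multiple of
$$(\sigma+|\eta|)^2|y|^2+(\sigma+|\eta|)|y||\eta|+(\sigma+|y|)|\eta|^2\lesssim(\sigma+|y|)E^2.\qedhere$$
\end{proof}

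The following is a uniform version of the usual construction of discs with a prescribed jet \cite{IR}.

\begin{lem}\label{lem:disc}
There is $r_0>0$ such that for $|v|=1$ there is a $J$-holomorphic map $\gamma_v:\Delta_{r_0}\to\C^n$ with $\gamma_v(t)=tv+O(|t|^6)$.
\end{lem}

\begin{proof}
The Cauchy--Green operator is a bounded right inverse of $\partial/\partial\bar t$ from $\mathcal C^{5,1/2}(\overline\Delta)$ to $\mathcal C^{6,1/2}(\overline\Delta)$. Subtracting holomorphic Taylor polynomials, we get a bounded right inverse $T$ with $\partial_t^j(Tf)(0)=0$ for $0\le j\le5$. On the closed unit ball about $tv$ in $\mathcal C^{6,1/2}$, the map $f\mapsto T(A(\varepsilon f)\overline{f_t})$ has size and Lipschitz constant $O(\varepsilon)$. Fix a small $\varepsilon$. By the contraction principle, $f=tv+T(A(\varepsilon f)\overline{f_t})$ has a solution in this ball.

Put $y=f-tv$. Suppose that $y=O(|t|^j)$ with $1\le j\le5$. Since $A(\varepsilon tv)\bar v=O(|t|^5)$, we have $y_{\bar t}=A(\varepsilon f)\overline{f_t}=O(|t|^j)$. So the Taylor term of $y$ of degree $j$ is holomorphic, and hence zero. By induction $y=O(|t|^6)$, uniformly because of the $\mathcal C^6$ bound. Take $\gamma_v(t)=\varepsilon f(t/\varepsilon)$.
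\end{proof}

\subsection{Sharp localization principle}
In $\C^n$, F.~Forstneri\v c and J.-P.~Rosay \cite{FR} localized the metric with relative error $O(\delta)$. We need $O(\delta^2)$. The gluing of plurisubharmonic functions below goes back to N.~Sibony; see \cite{GS}. Balls are taken in the normal coordinates at $p$.

\begin{prop}\label{prop:loc}
For each small $r>0$ there is $C_r$ such that, for $p\in D$ close enough to $p_0$ and all $v$,
$$K_{(D,J)}(p,v)\ge e^{-C_r\delta^2}K_{(D\cap\B_r,J)}(p,v).$$
\end{prop}

\begin{proof}
Choose $r_1,\varepsilon>0$ so that $\psi_0=\rho-\varepsilon|z|^2$ is uniformly strictly $J$-plurisubharmonic on $\B_{2r_1}$. The function $\psi=\max(\psi_0,-\varepsilon r_1^2)$ extends by a constant to a negative $J$-plurisubharmonic function on $D$. For small $r_2$ and $\delta$ we have $\psi=\psi_0$ on $D\cap\B_{2r_2}$.

The standard Levi form of $|z|^{1/2}$ is at least $|z|^{-3/2}/16$ on unit vectors. By \eqref{eq:hol} and \eqref{eq:Gamma}, its $J$-Levi form differs from the standard one by $O(|z|^{-1/2})$. So $|z|^{1/2}$ is $J$-plurisubharmonic on $\B_{2r_2}$ for small $r_2$; at the origin the submean inequality is trivial. Let $0\le\chi\le1$ be a cutoff supported in $\B_{2r_2}$ and equal to $1$ on $\B_{r_2}$. For large $C_0$, the function
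$$\vartheta=\varepsilon\max\bigl(\chi|z|^{1/2}+C_0\psi,\,0\bigr)^4$$
is $J$-plurisubharmonic on $D$, and $\vartheta\le\varepsilon\chi^4|z|^2\le-\psi$. If $r$ is small and $\delta\le r$, then $\psi\ge-Cr$ on $D\cap\partial\B_r$. Hence $\vartheta\ge c_r:=\varepsilon r^2/16$ on that set.

Let $u:\overline\Delta\to D$ be $J$-holomorphic with $u(0)=p$. Let $H>0$ be the harmonic function with the same boundary values as $-\psi\circ u$. Then $\vartheta\circ u\le H$ and $H(0)\le\delta$. Harnack's inequality gives $H(\zeta)\le2\delta/(1-|\zeta|)$.

Apply Lemma~\ref{lem:rouche} to $C_r\delta H$, where $C_r=4/c_r^2$, and let $\zeta\in\Phi(\Delta)$. If $|\zeta|\ge1/2$, then
$$H(\zeta)^2<\frac{2(1-|\zeta|)}{C_r\delta}\cdot\frac{2\delta}{1-|\zeta|}=c_r^2 .$$
Otherwise $H(\zeta)\le4\delta<c_r$. So $u\circ\Phi$ does not meet $\partial\B_r$, and it stays in $D\cap\B_r$. Since $\Phi'(0)\ge e^{-C_r\delta^2}$, the proposition follows.
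\end{proof}

\subsection{Lower estimate}
Fix $p\in D$ and $|v|=1$. Write $\Theta=\Theta_\rho(p,v)$ and
$$a=\ell(v),\qquad\tau=(|a|^2+\delta)^{1/2},\qquad\lambda_0=\delta/\tau,\qquad b_0=-a/\tau .$$
Then $G_\rho(p,v)=\lambda_0^{-2}$, $1-|b_0|^2=\delta/\tau^2$, and $\lambda_0^2\le\delta\le\tau^2\lesssim1$. So \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
K_{(D,J)}(p,v)^{-1}=\lambda_0\left(1-\tfrac12\lambda_0^2\Theta+O(\delta^2)\right).
\end{equation}

The next proposition is the main step. It compares an arbitrary disc with a disc in the line $\C v$. The weight $|1-b\zeta|^2$ is the one attached to L.~Lempert's stationary discs \cite{Le} in the ball.

\begin{prop}\label{prop:key}
For each small $r>0$ there is $C_r$ with the following property. Let $u:\overline\Delta\to\B_r$ be a smooth $J$-holomorphic disc with $u(0)=0$ and $u_\zeta(0)=\lambda v$. Let $b\in\Delta$ satisfy $0<\lambda\le r(1-|b|)$, and put $\phi(\zeta)=\lambda\zeta/(1-b\zeta)$. Then
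$$\oint|1-b\zeta|^2\tilde\rho(u)\ge\oint|1-b\zeta|^2\tilde\rho(\phi v)-C_r\frac{\lambda^6}{(1-|b|)^3}.$$
\end{prop}

\begin{proof}
In this proof the implied constants do not depend on $r$, and $\int$ is the area integral over $\Delta$. Set
$$m=|1-b\zeta|,\qquad\sigma=\frac\lambda m,\qquad w=\frac1{|\zeta|}-1,\qquad\Lambda=\frac{\lambda^6}{(1-|b|)^3}.$$
Then $|\phi|\le\sigma=m|\phi'|\le r$ and $1-|\zeta|\le m$. Both $\oint m^{-4}$ and $\int m^{-5}$ are $O((1-|b|)^{-3})$, so
\begin{equation}\label{eq:sigma}
\oint m^2\sigma^6+\int w\sigma^6\lesssim\Lambda .
\end{equation}
The difference $y=u-\phi v$ satisfies $|y|\le2r$, $y(0)=0$ and $d_0y=0$. Put
$$Y=(1-b\zeta)y,\quad W=\phi y_\zeta-\phi'y,\quad E=|y|+m|\nabla y|,\quad\RR=r^{-1}\sigma^6+rE^2 .$$
Note that $\sigma^3E\le\RR$. Lemma~\ref{lem:lin}, with $t=\phi$, $t'=m\phi'$ and $\eta=my_\zeta$, gives
\begin{align}
m|y_{\zb}|&\lesssim\sigma^6+(\sigma+|y|)E,\label{eq:y1}\\
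m^2y_{\zeta\zb}&=m^2T_v(\overline{\phi'}W)+O(\sigma^6+\sigma^3E+rE^2).\label{eq:y2}
\end{align}
Here $m^2|\phi'||W|\le\sigma^2E$. Thus $S:=m|y_{\zb}|+m^2|y_{\zeta\zb}|\lesssim\sigma^6+\sigma E+E^2$. Since $|y|\le\min(E,2r)$ and $\sigma\le r$, we get
\begin{equation}\label{eq:S}
|y|S+\sigma^2S+\sigma m^2|y_{\zeta\zb}|\lesssim\RR .
\end{equation}

\smallskip\noindent\emph{Step 1. We show that}
\begin{equation}\label{eq:coer}
\int w\RR\lesssim r\oint|Y|^2+r^{-1}\Lambda .
\end{equation}
We use a bounded subharmonic weight, as in Uchiyama's lemma on Carleson measures. Write $\nabla^2$ for the Laplacian. The function $\beta=(\arg(1-b\zeta))^2+|\zeta|^2$ satisfies
$$0\le\beta\le4,\qquad|\nabla\beta|\le\frac8m,\qquad\nabla^2\beta=\frac{2|b|^2}{m^2}+4\ge\frac1{2m^2}.$$
We have $E\lesssim|y|+|\nabla Y|$. From $Y_{\zeta\zb}=(1-b\zeta)y_{\zeta\zb}-by_{\zb}$ we get $|Y||Y_{\zeta\zb}|\le|y|S\lesssim\RR$. Hence, for a large absolute constant $C_0$,
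$$\nabla^2\bigl((\beta+C_0)|Y|^2\bigr)\ge\tfrac12|y|^2-32|y||\nabla Y|+2C_0|\nabla Y|^2-C\RR\ge cE^2-C\RR ,$$
with $c>0$. Integrate against $\log(1/|\zeta|)$, which lies between $1-|\zeta|$ and $w$. Green's formula gives
\begin{equation}\label{eq:green}
\int(1-|\zeta|)E^2\lesssim\oint|Y|^2+\int w\RR .
\end{equation}

To treat the pole of $w$, take a cutoff $\chi$ supported in $\Delta_{1/2}$ and equal to $1$ on $\Delta_{1/4}$. By \eqref{eq:y1}, $|(\chi y)_{\zb}|\lesssim r|\nabla(\chi y)|+|y|+\lambda^6$ on $\Delta_{1/2}$. The Calder\'on--Zygmund inequality reads $\|\nabla(\chi y)\|_{L^5}\lesssim\|(\chi y)_{\zb}\|_{L^5}$. For small $r$, together with the embedding $W^{1,2}\subset L^5$, it yields
$$\|E\|_{L^5(\Delta_{1/4})}\lesssim\|y\|_{L^5(\Delta_{1/2})}+\lambda^6\lesssim\|E\|_{L^2(\Delta_{1/2})}+\lambda^6 .$$
As $w\in L^{5/3}$, H\"older's inequality gives $\int wE^2\lesssim\int(1-|\zeta|)E^2+\Lambda$. With \eqref{eq:sigma} and \eqref{eq:green} we obtain
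$$\int w\RR\lesssim r^{-1}\Lambda+r\oint|Y|^2+r\int w\RR .$$
The last term is finite and can be absorbed for small $r$. This proves \eqref{eq:coer}.

\smallskip\noindent\emph{Step 2. We show that the linear term $I=\oint m^2\bigl(\ell(y)+\bar\phi\langle y,v\rangle\bigr)$ satisfies}
\begin{equation}\label{eq:I}
|I|\lesssim\int w\RR .
\end{equation}
Since $y$ and $dy$ vanish at $0$, Green's formula gives
$$\pi\oint y=-\int\log|\zeta|^2\,y_{\zeta\zb},\qquad\pi\oint\zb y=\int(\zeta^{-1}-\zb)\,y_{\zeta\zb},$$
and the formula with the conjugate kernel for $\oint\zeta y$. On $\partial\Delta$ we have $m^2\bar\phi=\lambda(\zb-b)$. Therefore
$$\pi I=\int k\,\ell(y_{\zeta\zb})+\int k_1\langle y_{\zeta\zb},v\rangle,$$
where
\begin{align*}
k&=-(1+|b|^2)\log|\zeta|^2-2\re\bigl(\bar b(\zeta^{-1}-\zb)\bigr),\\
k_1&=\lambda\bigl(\zeta^{-1}-\zb+b\log|\zeta|^2\bigr).
\end{align*}
For $\zeta=e^{-t+i\theta}$ with $|\zeta|\ge1/2$ we have
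$$k=2t|1-be^{i\theta}|^2+O(t^3),\qquad k_1=2\lambda t(e^{-i\theta}-b)+O(\lambda t^3),$$
and both $t$ and $|1-be^{i\theta}|$ are at most $2m$. It follows that
$$|k|\lesssim m^2w,\qquad|k_1|\lesssim\sigma m^2w .$$
These bounds are evident for $|\zeta|\le1/2$. By \eqref{eq:S}, the integral containing $k_1$ is $O(\int w\RR)$. Since $k$ is real, \eqref{eq:y2} shows that the other integral is
$$\ell\circ T_v\Bigl(\int k\overline{\phi'}W\Bigr)+O\Bigl(\int w\RR\Bigr).$$
The first term has a cancellation. A direct computation gives
$$k_{\zb}=\frac{(b-\zb)(1-\bar b\zb)}{\zb^2},\qquad\bar\phi\,k_{\zb}=\lambda\Bigl(\frac b{\zb}-1\Bigr)=(k_1)_{\zb}.$$
So $k_2=\bar\phi k-k_1$ satisfies $(k_2)_{\zb}=k\overline{\phi'}$ off the origin. It vanishes on $\partial\Delta$, and $|k_2|\lesssim\sigma m^2w$. As $W=O(|\zeta|^2)$, integration by parts produces no boundary terms. Hence
$$\Bigl|\int k\overline{\phi'}W\Bigr|=\Bigl|\int k_2\,(\phi y_{\zeta\zb}-\phi'y_{\zb})\Bigr|\lesssim\int w\sigma^2S\lesssim\int w\RR .$$
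This proves \eqref{eq:I}.

\smallskip\noindent\emph{Step 3.} The function $\tilde\rho+\delta-2\re\ell-|z|^2$ vanishes to order four at $0$. So, by Taylor's formula at $\phi v$,
$$\tilde\rho(u)=\tilde\rho(\phi v)+2\re\bigl(\ell(y)+\bar\phi\langle y,v\rangle\bigr)+|y|^2+O(\sigma^3|y|+r^2|y|^2).$$
The error is $O(r^{-1}\sigma^6+r|y|^2)$. Multiply by $m^2$, take the mean over $\partial\Delta$, and use \eqref{eq:sigma}, \eqref{eq:coer} and \eqref{eq:I}:
$$\oint m^2\tilde\rho(u)\ge\oint m^2\tilde\rho(\phi v)+(1-Cr)\oint|Y|^2-Cr^{-1}\Lambda .$$
For $r\le1/C$ this is the desired inequality.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem A]
Fix $r$ so that Propositions~\ref{prop:loc} and~\ref{prop:key} apply. Let $C_*$ be a large constant, assume $C_*\delta\le1$, and put
$$x=1-\tfrac12\lambda_0^2\Theta+C_*\delta^2,\qquad\lambda=x\lambda_0,\qquad b=(1-8r^{-2}\delta)b_0 .$$
The implied constants below are independent of $C_*$. We have $x=1+O(\delta)$, so $0<x\le2$. Also
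$$1-|b|\ge\max\Bigl(\frac{8\delta}{r^2},\frac\delta{2\tau^2}\Bigr).$$
It follows that $\lambda^2/(1-|b|)\le8\delta$ and $\lambda\le r(1-|b|)$.

Suppose that $K_{(D\cap\B_r,J)}(p,v)<1/\lambda$. Then there is a disc $u$ as in Proposition~\ref{prop:key} with $\tilde\rho(u)<0$. Hence $\oint m^2\tilde\rho(\phi v)\le C\delta^3$. On the other hand, Poisson's formula and \eqref{eq:sigma} give
\begin{align*}
\oint m^2\tilde\rho(\phi v)={}&-\delta(1+|b|^2)-2\lambda\re(a\bar b)+\lambda^2\\
&+\frac{\lambda^4}{1-|b|^2}\Bigl(R_{22}(v)+2\re\frac{\lambda\bar bR_{32}(v)}{1-|b|^2}\Bigr)+O(\delta^3).
\end{align*}
Since $\lambda a=-x\delta b_0$ and $\lambda^2=x^2\delta(1-|b_0|^2)$, the first line equals
$$\delta\bigl(x^2-1-|b-xb_0|^2\bigr)=2\delta(x-1)+O(\delta^3).$$
Next, $0\le|b_0|^2-|b|^2\lesssim\delta$ gives $(1-|b|^2)^{-1}=\tau^2\delta^{-1}(1+O(\tau^2))$. Therefore
$$\frac{\lambda^4}{1-|b|^2}=\delta\lambda_0^2(1+O(\tau^2)),\qquad\frac{\lambda\bar b}{1-|b|^2}=-\bar a+O(\tau^2).$$
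As $\lambda_0\tau=\delta$, the second line equals $\delta\lambda_0^2\Theta+O(\delta^3)$. Altogether,
$$\oint m^2\tilde\rho(\phi v)=(2C_*+O(1))\delta^3,$$
which is a contradiction for large $C_*$. So $K_{(D\cap\B_r,J)}(p,v)\ge1/\lambda$. Proposition~\ref{prop:loc} now gives the inequality $\le$ in \eqref{eq:goal}.
\end{proof}

\subsection{Upper estimate}
We construct discs inside the curve $\gamma_v$ of Lemma~\ref{lem:disc}. With $F_0(t)=-\delta+2\re(at)+|t|^2=|t+\bar a|^2-\tau^2$, we have
\begin{equation}\label{eq:F}
F(t):=\tilde\rho(\gamma_v(t))=F_0(t)+|t|^4\bigl(R_{22}(v)+2\re(R_{32}(v)t)\bigr)+O(|t|^6).
\end{equation}
The function $\phi_0(\zeta)=\lambda_0\zeta/(1-b_0\zeta)$ maps $\Delta$ onto the disc $\Omega=\{F_0<0\}$, and
\begin{equation}\label{eq:F0}
F_0(\phi_0(\zeta))=-\delta\,\frac{1-|\zeta|^2}{|1-b_0\zeta|^2}.
\end{equation}

\smallskip\noindent\emph{Case 1: $\tau\le\tau_0$, where $\tau_0$ is a small constant.}
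On $\partial\Omega$ we have $0<|t|\le2\tau$ and
\begin{equation}\label{eq:circle}
|t|^2=\delta-2\re(at),\qquad(a+\bar t)t=\overline{\delta-at},\qquad|\delta-at|=\tau|t| .
\end{equation}
Let $\Theta'=\Theta+C_1\tau^2$, where $C_1$ is large and $C_1\tau_0^2\le1$. The implied constants below are independent of $C_1$. Define the polynomials
$$Q(t)=\Theta'\bigl(\tfrac\delta2-at\bigr)+R_{32}(v)\,t(\delta-at),\qquad f(t)=t-\tau^{-2}t(\delta-at)Q(t).$$
On $\partial\Omega$ we have $t(\delta-at)=|t|^2(t+\bar a)$, so
$$2\re Q=|t|^2\bigl(R_{22}(v)+2\re(R_{32}(v)t)+C_1\tau^2\bigr).$$
There we also have $|Q|\lesssim\tau^2$ and $|f-t|=|t|^2|Q|/\tau\lesssim\tau|t|^2$. In particular $f(\overline\Omega)\subset\Delta_{r_0}$ for small $\tau_0$. By \eqref{eq:circle}, on $\partial\Omega$,
$$F_0(f)=2\re\bigl((a+\bar t)(f-t)\bigr)+|f-t|^2=-2|t|^2\re Q+O(\tau^2|t|^4).$$
Replacing $t$ by $f(t)$ in the other terms of \eqref{eq:F} costs $O(\tau|t|^5+|t|^6)=O(\tau^2|t|^4)$. Hence
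$$F(f(t))\le(C-C_1)\tau^2|t|^4\quad\text{on }\partial\Omega.$$
Fix $C_1>C$ and then $\tau_0$. The subharmonic function $\rho\circ\gamma_v\circ f$ is negative on $\partial\Omega$, hence on $\Omega$. So $\gamma_v\circ f\circ\phi_0$ is a $J$-holomorphic disc in $D$ centered at $p$. Its derivative at $0$ is
$$\lambda_0f'(0)v=\lambda_0\bigl(1-\tfrac12\lambda_0^2\Theta-\tfrac12C_1\delta^2\bigr)v .$$

\smallskip\noindent\emph{Case 2: $\tau\ge\tau_0$.}
Now $\lambda_0^2\Theta=O(\delta^2)$. Choose $C_2$ so large that $F\le F_0+C_2|t|^4$ on $\Delta_{r_0}$ and $F_0+C_2|t|^4\ge0$ off $\Delta_{r_0}$. Put $m=|1-b_0\zeta|$ and $C_3=\max(1,C_2\tau_0^{-4})$. By \eqref{eq:F0}, the point $\gamma_v(\phi_0(\zeta))$ is defined and lies in $D$ as soon as
\begin{equation}\label{eq:inside}
(1-|\zeta|)m^2>C_3\delta^3 .
\end{equation}
This holds for $|\zeta|\le1/2$ when $\delta$ is small. Let $b=(1-\delta)b_0$, and apply Lemma~\ref{lem:rouche} to
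$$H=8C_3\delta^2\re\frac{1+b\zeta}{1-b\zeta}\ge\frac{8C_3\delta^3}{(m+\delta)^2}.$$
For $\zeta\in\Phi(\Delta)$ with $|\zeta|\ge1/2$ we get $(1-|\zeta|)(m+\delta)^2>4C_3\delta^3$. Since $1-|\zeta|\le m$, this forces $m>\delta$, and \eqref{eq:inside} follows. So $\gamma_v\circ\phi_0\circ\Phi$ is a $J$-holomorphic disc in $D$ centered at $p$, with derivative $\lambda_0e^{-8C_3\delta^2}v$.

\smallskip
In both cases we obtain the inequality $\ge$ in \eqref{eq:goal}. This completes the proof of part (1) of Theorem A.\qed

\subsection{The curvature term}
\begin{proof}[Proof of part (2) of Theorem A]
Let $\gamma$ be admissible at $(q,v)$, and let $\sum c_{jk}\zeta^j\zb^k$ be the Taylor series of $\rho\circ\gamma$. Then $c_{00}=c_{10}=c_{20}=0$ and $c_{11}=\LL\rho(q,v)$. The Gaussian curvature in Definition~\ref{def:curv} equals $-8I_\rho(\gamma)/c_{11}$, where
$$I_\rho(\gamma)=\frac{c_{11}c_{22}-|c_{21}|^2}{c_{11}^2}.$$
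So we must show that $\min_\gamma I_\rho(\gamma)=\Theta_\rho(q,v)$. Multiplying Taylor series shows that admissibility does not depend on the defining function, and that $I_{e^\mu\rho}=I_\rho+\LL\mu(q,v)$. By \eqref{eq:gauge} and Lemma~\ref{lem:normal}(2), we may therefore compute with $\tilde\rho$ in the normal coordinates at $q$. By homogeneity we may take $|v|=1$.

Apply Lemma~\ref{lem:lin} with $t=t'=\zeta$, $y=\gamma-\zeta v$ and $\eta=\zeta y_\zeta$. The first estimate gives $\gamma_{\zb}=O(|\zeta|^2)$, so $y=\zeta^2v_2+O(|\zeta|^3)$ for some $v_2\in\C^n$. The second gives $\gamma_{\zeta\zb}=T_v(\zeta^2v_2)+O(|\zeta|^3)$. Thus, among the monomials $\zeta^j\zb^k$ with $j,k\le2$, only $\zeta$ and $\zeta^2$ occur in $\gamma$. Hence
$$c_{11}=1,\qquad c_{21}=\langle v_2,v\rangle,\qquad c_{22}=|v_2|^2+R_{22}(v).$$
It follows that $I_{\tilde\rho}(\gamma)\ge R_{22}(v)$, with equality for the admissible disc $\gamma_v$. Finally $R_{22}(v)=\Theta_\rho(q,v)$, because $\ell(v)=0$.
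\end{proof}

\begin{proof}[Proof of the Corollary]
Squaring \eqref{eq:main} gives
\begin{equation}\label{eq:additive}
K_{(D,J)}^2=G_\rho+\Theta_\rho+O\bigl(|\partial_J\rho(v)|^2+|\rho||v|^2\bigr),
\end{equation}
which implies (1).

For (2), write $d=d(p)$. Then $|\rho(p)|=2d+O(d^2)$, $|\partial_J\rho(v)|=|v_n|+O(d|v|)$, and
$$\LL\rho(p,v)=\LL\rho(\pi(p),v_t)+O(|v_n||v|+d|v|^2).$$
So $K_{(D,J)}^2$ differs from the expression in parentheses in \eqref{eq:old} by $O(|v_n||v|/d+|v|^2)$. That expression is comparable to $|v_n|^2/d^2+|v|^2/d$. The relative error is therefore $O(d^{1/2})$.

For (3), choose a smooth complex frame in which $v=(v_1,v_2)$ and $\partial_J\rho(v)=v_1$. Taylor's formula and homogeneity give $\Theta_\rho(p,(t,1))=\theta_0(p)+2\re(\theta_1(p)t)+O(|t|^2)$ for all $t\in\C$. Hence
$$\Theta_\rho=\theta_0|v_2|^2+2\re(\theta_1v_1\bar v_2)+O(|v_1|^2),$$
and $|v_1|^2\lesssim\rho^2G_\rho$.
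\end{proof}

\subsection{Optimality}
In the following examples $J=J_{st}$, and $e_1=(1,0,\dots,0)$.

\begin{ex}\label{ex:1}
Let $D$ be the unit ball, with $\rho=|z|^2-1$. Let $D'\subset D\setminus\{z_1=0\}$ be a domain that coincides with $D$ near $e_1$. The function $z_1$ maps $D'$ into the punctured disc. At $p=e^{-t}e_1$ this gives
$$\frac{K_{D'}(p,e_1)}{K_D(p,e_1)}\ge\frac{1-e^{-2t}}{2te^{-t}}=\frac{\sinh t}t\ge1+\frac{\rho(p)^2}{24}.$$
So no expression determined by the germ of the domain at $p_0$ approximates the metric with relative error $o(\rho^2)$.
\end{ex}

\begin{ex}\label{ex:2}
In $\C^2$ let $\rho=2\re z_1+|z|^2+\re(z_1\bar z_2)$, $p=-xe_1$ and $v=(\sqrt x,1)$, with $x>0$ small. Then $\pi(p)=0$, and the expression in parentheses in \eqref{eq:old} equals $3/(4x)$. But \eqref{eq:additive} gives
$$K_D(p,v)^2=\frac3{4x}+\frac1{4\sqrt x}+O(1).$$
So \eqref{eq:old} fails for every $s>1/2$.
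\end{ex}

\begin{ex}\label{ex:3}
In $\C^n$, $n\ge3$, let $\rho=2\re z_1+|z|^2+|z_2|^4$. These coordinates are normal at $0$. For $p=-xe_1$ and a nonzero vector $v$ with $v_1=0$ we get
$$K_D(p,v)^2-G_\rho(p,v)\longrightarrow|v_2|^4/|v|^2\qquad(x\to0).$$
The limit is not a Hermitian form on $\{v_1=0\}$, and $G_\rho=|v|^2/|\rho|$ on this subspace. So no Hermitian metric approximates $K_D$ with relative error $o(|\rho|)$. In general, therefore, any improvement of Fu's order of approximation requires a non-Hermitian term such as $\Theta_\rho$.
\end{ex}

\end{document}
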